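# Generalized configuration spaces beyond *i*-acyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arabia and Petersen showed that the compactly supported cohomology of generalized configuration spaces of an *i*-acyclic space $X$ depends only on $H_c^*(X)$, provided that this module is projective. We replace both hypotheses by a necessary and sufficient condition, valid over every commutative ring and every commutative ring spectrum. We then extend the theorem from ordered to unordered and coloured configurations, in every characteristic, with an explicit product formula. Finally, we show that the compactly supported cohomology of the classical unordered configuration spaces of any space of finite type, over any ring, depends only on the cup product.

## 1. Introduction

Let $X$ be a locally compact Hausdorff space and $R$ a commutative ring. Write $C_c(X)=R\Gamma_c(X;R)$ and $A=C_c(X)$. Tensor products of these complexes are derived.

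Let $\Pi_m$ be the lattice of partitions of $\{1,\dots,m\}$, with the discrete partition $\hat0$ at the bottom. A partition $T$ with $|T|$ blocks defines the subspace $X^T\subset X^m$ of tuples that are constant on blocks. For an upward closed set $U\subset\Pi_m\setminus\hat0$, put
$$D(X,U)=\bigcup_{T\in U}X^T,\qquad F(X,U)=X^m\setminus D(X,U).$$
Taking $U=\Pi_m\setminus\hat0$ gives the ordered configuration space $F_m(X)$. The unordered one is $B_m(X)=F_m(X)/\mathbb S_m$.

We say that $X$ has *finite type* if its one-point compactification $X^+$ is the realization of a finite pointed simplicial set. The interior of a compact smooth manifold is an example.

### 1.1 Previous results

The space $X$ is *i-acyclic* if $H_c^*(X;R)\to H^*(X;R)$ is zero. For such $X$ and field coefficients, Arabia [Ar] showed that $H_c^*(F_m(X))$ depends only on the graded vector space $H_c^*(X)$.

Petersen [Pe] proved a Goresky–MacPherson formula for all $H_c^*(F(X,U);R)$, assuming that $X$ is paracompact and *i*-acyclic and that $H_c^*(X;R)$ is projective. He also remarked, omitting the details, that it suffices for $C_c(X)\to R\Gamma(X;R)$ to vanish in the derived category. To my knowledge these are the strongest general results.

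These formulas pass to quotients by permutation groups only when the order of the group is invertible in $R$. Over $\mathbb Q$, the Betti numbers of $B_m(X)$ for a manifold $X$ are determined by cup products [FT, Kn]. In characteristic $p$ they are known for:

- Euclidean spaces [Co];
- odd-dimensional manifolds, and all manifolds when $p=2$ [BCT];
- products of a manifold with $\mathbb R$ [Wu];
- once-punctured orientable surfaces [BS].

See [IR] for recent work on the torus. Randal-Williams [RW] gives a presentation of the spaces $B_m(X)^+$ that is valid with any coefficients, and works out its consequences over $\mathbb Q$.

### 1.2 The exact hypothesis

Let $\operatorname{Bar}_nA$ be the total complex of
$$C_c(X^n)\to\cdots\to C_c(X^2)\to C_c(X),$$
where each arrow is the alternating sum of the restrictions to the diagonals $x_i=x_{i+1}$. Up to a shift, this is the part of length $1,\dots,n$ of the bar construction of $A$.

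**Definition.** The space $X$ is *$n$-Golod over $R$* if the inclusion $A\to\operatorname{Bar}_nA$ has a retraction in the derived category. It is *Golod* if this holds for all $n$.

The name is borrowed from commutative algebra. Over a field, the condition says that the operations $m_2,\dots,m_n$ of a minimal $A_\infty$-model of $A$ vanish. Indeed, if they vanish, the truncated bar construction of the model has zero differential. If not, the image of the first nonzero one dies there.

Write $|Q|$ for the order complex of a poset $Q$. Write $\Sigma$ for suspension, with $\Sigma\varnothing=S^0$.

**Theorem A.** *For any locally compact Hausdorff space $X$, any commutative ring $R$ and any $n\ge1$, the following are equivalent.*

*(a) $X$ is $n$-Golod over $R$.*

*(b) For all $m\le n$ and all upward closed $U\subset\Pi_m\setminus\hat0$, there is an equivalence*
$$C_c(F(X,U))\simeq A^{\otimes m}\oplus\bigoplus_{T\in U}\widetilde C^*\big(\Sigma^2|U_{<T}|\,;A^{\otimes|T|}\big)\tag{1}$$
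*under which extension by zero to $X^m$ is the projection onto the first summand.*

*(c) For all $m\le n$, the map $C_c(F_m(X))\to C_c(X^m)$ has a section in the derived category.*

*The same holds for any commutative ring spectrum $R$. If $R$ is a field and $b=\dim H^*_c(X)$ is finite, these conditions are also equivalent to:*

*(d) $\dim H_c^*(F_n(X))=b(b+1)\cdots(b+n-1)$.*

Petersen's hypotheses imply that $X$ is Golod, and (1) then gives his formula. Section 4 gives larger classes of Golod spaces, including one that cannot be reduced to an *i*-acyclic space by a homotopy equivalence of one-point compactifications.

For oriented manifolds over a field, Poincaré duality shows that Golod and *i*-acyclic are the same. The next two theorems give new information in that case too.

### 1.3 Unordered and coloured configurations

Let $I\subset\mathbb N^r\setminus0$ be upward closed, and let $\mathbf n\in\mathbb N^r$. A point of $\prod_i\operatorname{Sym}^{n_i}X$ is a finite sum $\sum_x\mathbf a_x\,x$ with $\mathbf a_x\in\mathbb N^r$. Let $Z^I_{\mathbf n}(X)$ be the open subset where no $\mathbf a_x$ lies in $I$. These spaces include $F_n(X)$, $B_n(X)$, their no-$l$-equal variants, and the spaces of 0-cycles of [FWW].

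Fix a field $k$, and let $O_I=k[v_1,\dots,v_r]/(v^{\mathbf a}:\mathbf a\in I)$. Its *deviations* $\varepsilon_{j,\mathbf a}$, for $j\ge0$ and $\mathbf a\neq0$, are the integers defined by
$$\sum_{i,\mathbf a}\dim\operatorname{Tor}^{O_I}_{i}(k,k)_{\mathbf a}\,t^iz^{\mathbf a}=\prod_{\mathbf a}\frac{\prod_{j\text{ even}}(1+t^{j+1}z^{\mathbf a})^{\varepsilon_{j,\mathbf a}}}{\prod_{j\text{ odd}}(1-t^{j+1}z^{\mathbf a})^{\varepsilon_{j,\mathbf a}}}.\tag{2}$$

Put $P(X)=\sum_i\dim H^i_c(X;k)\,t^i$ and
$$s_q(t,z)=\sum_{m\ge0}P(\operatorname{Sym}^m\mathbb R^q)\,z^m.$$
These series are known explicitly in every characteristic [Mi].

**Theorem B.** *Let $X$ have finite type, let $k$ be any field, and put $b_q=\dim H^q_c(X;k)$. Then $X$ is $n$-Golod over $k$ if and only if, for all $r$ and $I$,*
$$\sum_{\mathbf n}P(Z^I_{\mathbf n}(X))\,z^{\mathbf n}\equiv\prod_{q,\mathbf a}\ \prod_{j\text{ even}}s_q(t,t^jz^{\mathbf a})^{b_q\varepsilon_{j,\mathbf a}}\prod_{j\text{ odd}}s_{q+1}(t,t^{j-1}z^{\mathbf a})^{b_q\varepsilon_{j,\mathbf a}}\tag{3}$$
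*modulo terms of total degree greater than $n$ in $z$. In particular, (3) is an equality for every i-acyclic $X$ of finite type.*

For $X=\mathbb R$, the right side of (3) is the series (2). This recovers the relation between diagonal arrangements and Tor found in [PRW].

When $I$ is *principal*, meaning $I=\mathbf m+\mathbb N^r$, we can drop the Golod hypothesis.

**Theorem C.** *Let $X_1$ and $X_2$ have finite type, and let $R$ be any commutative ring. Suppose that there is an isomorphism $C_c(X_1)\cong C_c(X_2)$ in the derived category that respects the cup product. This holds, for example, if the modules $H_c^*(X_i;R)$ are projective and are isomorphic as graded $R$-algebras. Then for all principal $I$ and all $\mathbf n$,*
$$H_c^*(Z^I_{\mathbf n}(X_1);R)\cong H_c^*(Z^I_{\mathbf n}(X_2);R)$$
*as graded $R$-modules. In particular this holds for $B_n$.*

If $X$ is an oriented manifold of even dimension $d$, then $B_n(X)$ is oriented, so $H_i(B_n(X))\cong H_c^{nd-i}(B_n(X))$. Thus, in finite type, **the mod $p$ Betti numbers of $B_n(X)$ depend only on the ring $H_c^*(X;\mathbb F_p)$**. Neither Massey products nor Steenrod operations enter. Integrally, $B_n(SU(3))$ and $B_n(S^3\times S^5)$ have isomorphic homology for all $n$.

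The proof of Theorem C is a short adaptation of an argument that Randal-Williams [RW, §2] carries out over $\mathbb Q$.

## 2. Split diagrams

In Sections 2 and 3 we work in the stable $\infty$-category $\mathcal D$ of $R$-modules, where $R$ is a commutative ring or ring spectrum. Limits and colimits are homotopy limits and colimits.

Let $Q$ be a finite category in which every endomorphism and every isomorphism is an identity. For $x\in Q$ and $E\in\mathcal D$, let $E_x\colon Q\to\mathcal D$ be the *skyscraper* functor, with value $E$ at $x$ and $0$ elsewhere. Call $\Phi\colon Q\to\mathcal D$ *split* if $\Phi\simeq\bigoplus_x\Phi(x)_x$. The *matching* and *latching* maps of $\Phi$ at $x$ are
$$\Phi(x)\to\lim_{x\to y,\ y\ne x}\Phi(y),\qquad \operatorname*{colim}_{y\to x,\ y\ne x}\Phi(y)\to\Phi(x).$$

**Lemma 2.1.** *The following are equivalent: $\Phi$ is split; all its matching maps are null; all its latching maps are null.*

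*Proof.* Each matching map of a skyscraper has zero source or zero target. So a split functor has null matching maps.

For the converse, let $\operatorname{Fr}_xE$ be the functor $z\mapsto\bigoplus_{x\to z}E$, so that $\operatorname{map}(\operatorname{Fr}_xE,\Phi)=\operatorname{map}(E,\Phi(x))$. There is a cofibre sequence
$$\operatorname*{colim}_{(x\to y,\ y\neq x)^{\rm op}}\operatorname{Fr}_yE\to\operatorname{Fr}_xE\to E_x.$$
Indeed, the first term vanishes at $x$. At $z\ne x$ the first map is an equivalence, because the category of factorizations $x\to y\to z$ of a given arrow, with $y\neq x$, has a terminal object.

Hence maps $E_x\to\Phi$ correspond to maps from $E$ to the fibre of the matching map at $x$. If that matching map is null, we obtain a map $\Phi(x)_x\to\Phi$ that is the identity at $x$. The sum of these maps over all $x$ is an equivalence.

The statement about latching maps follows by passing to $Q^{\rm op}$ and $\mathcal D^{\rm op}$. ∎

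**Lemma 2.2.** *If $Q$ is a finite poset, then $\lim_QE_x\simeq\widetilde C^*(\Sigma|Q_{<x}|;E)$. This is compatible with restriction to subposets containing $x$.*

*Proof.* Let $S\subset Q$ be downward closed. The functor equal to $E$ on $S$ and $0$ elsewhere is right Kan extended from $S$, so its limit is $C^*(|S|;E)$. The skyscraper $E_x$ is the fibre of the map between these functors for $S=Q_{\le x}$ and $S=Q_{<x}$. Finally, $|Q_{\le x}|$ is the cone on $|Q_{<x}|$. ∎

## 3. Proof of Theorem A

We use three standard properties of $C_c$: functoriality for proper maps, the fibre sequence of an open set and its closed complement, and the Künneth equivalence. For ring spectra see [Vo]. In finite type, $C_c(X)$ is simply the reduced cochain spectrum of $X^+$.

Define $\Phi\colon\Pi_m\to\mathcal D$ by $\Phi(T)=C_c(X^T)\simeq A^{\otimes|T|}$. As in [Pe], for upward closed $U$ we have
$$C_c(D(X,U))\simeq\lim_U\Phi,\qquad C_c(F(X,U))\simeq\operatorname{fib}\big(\Phi(\hat0)\to\lim_U\Phi\big).\tag{4}$$
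The first equivalence is clear if $U$ is empty or has a least element. It follows in general by induction, since both sides satisfy Mayer–Vietoris for unions of upward closed sets. The second follows from the first.

Let $\mathrm{Int}_m\subset\Pi_m$ be the Boolean lattice of partitions into intervals. Consider two conditions:

- $(\mathrm I_m)$: the map $\Phi(\hat0)\to\lim_{\mathrm{Int}_m\setminus\hat0}\Phi$ is null.
- $(\mathrm F_m)$: the map $\Phi(\hat0)\to\lim_{\Pi_m\setminus\hat0}\Phi$ is null.

By (4), condition (c) says that $(\mathrm F_m)$ holds for all $m\le n$.

### Step 1. Condition (a) holds if and only if $(\mathrm I_m)$ holds for all $m\le n$.

Let $\mathcal J$ be the category of ordered sets $\underline m=\{1<\dots<m\}$, for $1\le m\le n$, and order-preserving surjections. Restriction to diagonals makes $\Psi(\underline m)=C_c(X^m)$ a functor on $\mathcal J$.

Sending $\underline m$ to its set of $m-1$ gaps identifies $\Psi$ with a truncated augmented semisimplicial object. Hence $\operatorname{Bar}_nA$ is the cofibre of
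$$\alpha\colon\operatorname*{colim}_{\mathcal J\setminus\underline1}\Psi\to\Psi(\underline1)=A.$$
For ring spectra we take this as the definition. Condition (a) says that $\alpha$ is null.

The matching map of $\Psi$ at $\underline m$ is the map in $(\mathrm I_m)$. If all these maps are null, then $\Psi$ splits by Lemma 2.1. Then $\alpha$ is null, since for a skyscraper its source or its target is zero.

Conversely, suppose that $\alpha$ is null, and let $m\le n$. The cube $\Phi|_{\mathrm{Int}_m}$ is the composite of $\Psi$ with the functor sending a partition to its ordered set of blocks. Its latching map at the top element therefore factors through $\alpha$, and is null. So the map $A\to G_m$ to the total cofibre $G_m$ of this cube has a retraction.

Now let $T\in\mathrm{Int}_m$ have blocks of sizes $m_1,\dots,m_l$. By Künneth, the cube $\Phi|_{(\mathrm{Int}_m)_{\le T}}$ is the external tensor product of the cubes $\Phi|_{\mathrm{Int}_{m_i}}$. The map from $\Phi(T)$ to its total cofibre is thus $\bigotimes_i(A\to G_{m_i})$, which has a retraction. So all latching maps of $\Phi|_{\mathrm{Int}_m}$ are null. By Lemma 2.1 its matching maps are null too, which gives $(\mathrm I_m)$.

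### Step 2. The conditions $(\mathrm I_m)$ for $m\le n$ are equivalent to the conditions $(\mathrm F_m)$ for $m\le n$.

Clearly $(\mathrm F_m)$ implies $(\mathrm I_m)$. For the converse we use induction on $m$. Assume $(\mathrm I_m)$, and assume $(\mathrm F_l)$ for all $l<m$.

Put $Q=\Pi_m\setminus\hat0$. The matching map of $\Phi$ at $T\in Q$ is the map in $(\mathrm F_{|T|})$. So $\Phi|_Q$ splits.

For a linear order $\sigma$ on $\{1,\dots,m\}$, let $Q^\sigma\subset Q$ consist of the partitions into $\sigma$-intervals. By $(\mathrm I_m)$ and symmetry, the composite
$$\Phi(\hat0)\to\lim_Q\Phi\xrightarrow{\ \mathrm{res}\ }\bigoplus_\sigma\lim_{Q^\sigma}\Phi$$
is null. It therefore suffices to show that res has a retraction.

The map res is natural in $\Phi|_Q$, so we may check this for a skyscraper $E_T$. By Lemma 2.2, it suffices to find a set of orders $\sigma$, with $T\in Q^\sigma$, for which
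$$\bigvee_\sigma\Sigma|Q^\sigma_{<T}|\to\Sigma|Q_{<T}|\tag{5}$$
is an isomorphism on reduced integral homology, and hence a stable equivalence. We use the splitting basis of Wachs [Wa].

Let $T_1,\dots,T_l$ be the blocks of $T$, and put $\nu=\prod_i(|T_i|-1)!$. The complex $|Q_{<T}|$ has dimension $m-l-2$. Its reduced homology is concentrated in that degree and is free of rank $\nu$, by Folkman's theorem on geometric lattices [Fo].

Use the $\nu$ orders that list $T_1,\dots,T_l$ in turn, starting each block with its least element. For each such $\sigma$, the complex $|Q^\sigma_{<T}|$ is the proper part of a Boolean lattice, and so is a sphere of dimension $m-l-2$.

Let $c_\sigma$ be the maximal chain of $Q_{<T}$ that builds $T_1$, then $T_2$, and so on, adding one element at a time in the order $\sigma$. Then $c_\tau\subset Q^\sigma$ if and only if $\tau=\sigma$. Indeed, a $\sigma$-interval of $T_i$ that contains $\min T_i$ is a $\sigma$-initial segment of $T_i$.

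So the fundamental cycles of the $\nu$ spheres pair with the functionals "coefficient of $c_\tau$" by a diagonal matrix with entries $\pm1$. They span a direct summand of rank $\nu$, and hence form a basis. Thus (5) is a homology isomorphism.

Steps 1 and 2 prove that (a) and (c) are equivalent.

### Step 3. Conditions (b) and (c) are equivalent.

Clearly (b) implies (c). If (c) holds, all matching maps of $\Phi$ on $\Pi_m$ are null, so $\Phi$ splits. Now (4) and Lemma 2.2 give (1). They also give
$$C_c(D(X,U))\simeq\bigoplus_{T\in U}\widetilde C^*\big(\Sigma|U_{<T}|;A^{\otimes|T|}\big).$$
Both equivalences are natural in $U$.

### Step 4. The numerical criterion.

Let $R$ be a field. By Folkman's theorem, (b) gives
$$\dim H_c^*(F_n(X))=\sum_{T\in\Pi_n}b^{|T|}\prod_i(|T_i|-1)!=b(b+1)\cdots(b+n-1).$$
The last equality counts permutations by their number of cycles.

For the converse, write $F_m=F_m(X)$. The complement of $F_{m+1}$ in $F_m\times X$ is the disjoint union of the graphs of the $m$ projections $p_i\colon F_m\to X$. This gives a fibre sequence, valid for every $R$:
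$$C_c(F_{m+1})\to C_c(F_m)\otimes A\xrightarrow{\ \rho_m\ }C_c(F_m)^{\oplus m}.\tag{6}$$
If $\rho_1,\dots,\rho_{n-1}$ are null, then the first map has a section for each $m<n$, and (c) follows by induction.

Over a field, (6) gives
$$\dim H_c^*(F_{m+1})=(b+m)\dim H_c^*(F_m)-2\operatorname{rank}H^*(\rho_m).$$
So if $b>0$, condition (d) forces $\rho_m=0$ for all $m<n$. If $b=0$, then (c) is trivial. This completes the proof of Theorem A. ∎

## 4. Golod spaces

**Proposition 4.1.**

1. *If $C_c(X)\to R\Gamma(X;R)$ is null, then $X$ is Golod over $R$. This holds if $X$ is i-acyclic and $H_c^*(X;R)$ is projective.*
2. *If $X$ has finite type and $X^+$ is a co-H-space, then $X$ is Golod over every commutative ring spectrum.*
3. *If $H_c^*(X;\mathbb Z)$ is finitely generated and free, and $X$ is Golod over $\mathbb Q$, then $X$ is Golod over $\mathbb Z$.*

*Proof.* (1) The $i$th component of $\rho_m$ is $a\otimes x\mapsto a\cdot p_i^*x$. It factors through $C_c(F_m)\otimes R\Gamma(X;R)$, and so is null. For the second sentence, a complex with projective cohomology is the direct sum of its shifted cohomology modules. So a map out of it is null if it vanishes on cohomology.

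(2) First let $X=X_0\times\mathbb R$. Translating the last point along $\mathbb R$ extends the graph embedding of $p_i$ to a proper map $F_m\times[0,\infty)\to F_m\times X$. Since $C_c(F_m\times[0,\infty))=0$, the map $\rho_m$ is null. So $X$ is Golod.

Next, suppose that a pointed map $X'^+\to X^+$ induces a split injection $A\to A'$, and that $X'$ is Golod. Then $X$ is Golod, with retraction
$$\operatorname{Bar}_nA\to\operatorname{Bar}_nA'\to A'\to A.$$

Finally, a co-H-space $X^+$ is a homotopy retract of $\Sigma\Omega X^+$ [Ga]. By compactness it is a homotopy retract of the reduced suspension of a finite complex, which has the form $(X_0\times\mathbb R)^+$.

(3) Suppose inductively that $H_c^*(F_m;\mathbb Z)$ is free. By Step 4, $H^*(\rho_m)$ vanishes rationally, and so it vanishes integrally. Hence $\rho_m$ is null and $H_c^*(F_{m+1};\mathbb Z)$ is free. ∎

In case (2), take $R$ to be the sphere spectrum and apply Spanier–Whitehead duality to (1). This gives a stable splitting
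$$\Sigma^\infty F(X,U)^+\simeq\Sigma^\infty\Big((X^+)^{\wedge m}\vee\bigvee_{T\in U}\Sigma^2|U_{<T}|\wedge(X^+)^{\wedge|T|}\Big).$$

**Example 4.2 (the hypothesis is strictly weaker).** Let $Y=S^2\cup_fe^5$, where $f$ is the nonzero element of $\pi_4(S^2)=\mathbb Z/2$. Let $X$ be any space of finite type with $X^+\simeq Y$. There is a rational equivalence $S^2\vee S^5\to Y$, so $X$ is Golod over $\mathbb Q$ by the proof of (2). By (3), it is Golod over $\mathbb Z$.

However, no such $X$ is *i*-acyclic over $\mathbb Z$. Suppose it were, and let $L$ be the link of the point at infinity. By Mayer–Vietoris, the generator of $H^2(X^+)$ would come from $H^1(L)=[L,S^1]$. It would then be pulled back along a map $X^+\to\Sigma L\to S^2$. This map has degree $\pm1$ on the bottom cell, which forces $f=0$.

**Example 4.3 (projectivity cannot simply be dropped).** The open Möbius band $X$ has $X^+=\mathbb{RP}^2$. It is *i*-acyclic over $\mathbb Z$, because $H_c^*(X;\mathbb Z)$ is concentrated in degree 2 and $H^2(X;\mathbb Z)=0$. Its compactly supported cup product is nonzero mod 2, so (d) fails over $\mathbb F_2$ for $n=2$. By universal coefficients, (1) fails over $\mathbb Z$ for $F_2(X)$, even as an abstract isomorphism of cohomology groups.

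## 5. A simplicial model and the proof of Theorem C

From now on $R$ is an ordinary commutative ring, and $X^+=|Y|$ for a finite pointed simplicial set $Y$. Let $V=R[Y]/R[*]$. Tensor products of simplicial modules are taken levelwise. We write $N$ for normalized chains and $\partial$ for their differential.

Our dg algebras have a homological *degree*, a differential $d$, and a *weight* in $\mathbb N^r$. Their weight zero part is $R$, and $M^+$ denotes the part of $M$ of nonzero weight. They are graded-commutative, and odd elements square to zero. The free such algebra on $W$ is
$$S(W)=\operatorname{Sym}(W_{\rm even})\otimes\Lambda(W_{\rm odd}).$$

The *Loday construction* on $M$ is the simplicial dg algebra
$$\mathcal L(M)_q=\bigotimes_{y\in Y_q\setminus*}M.$$
For $a\in M^+$, write $a_y$ for the copy of $a$ in the factor $y$, and put $a_*=0$. A simplicial operator $\theta$ acts by the algebra map $a_y\mapsto a_{\theta y}$. The link between this construction and configuration spaces is well known; see for example [GH].

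**Lemma 5.1.** *Define $O_I$ over $R$. The weight $\mathbf n$ part of $N\mathcal L(O_I)$ is the reduced chain complex of a finite simplicial model of $Z^I_{\mathbf n}(X)^+$.*

*Proof.* The space $Z^I_{\mathbf n}(X)^+$ is obtained from $\bigwedge_i|Y|^{\wedge n_i}/\mathbb S_{n_i}$ by collapsing the image of a union of diagonals. Realization commutes with these operations. In the resulting simplicial set, the $q$-simplices other than the basepoint are the functions $Y_q\setminus*\to\mathbb N^r\setminus I$ with sum $\mathbf n$. These form the monomial basis of $\mathcal L(O_I)_q$ in weight $\mathbf n$, compatibly with the simplicial operators. ∎

We use the following theorem of Dold [Do].

**(D)** *A weak equivalence of simplicial projective modules is a simplicial homotopy equivalence. It therefore remains a weak equivalence after any functor is applied levelwise.*

The same holds for graded modules and for pairs of modules.

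**Proof of Theorem C.** Let $I=\mathbf m+\mathbb N^r$, and let $l=\sum m_i$. Given simplicial projective modules $V',V''$ and a map $\phi\colon V'\to (V'')^{\otimes l}$, form the levelwise Koszul complex
$$\operatorname{Kos}(V',V'',\phi)=\operatorname{Sym}(V'')^{\otimes r}\otimes\Lambda(V').$$
Here $V'$ has degree 1. On $V'$, the differential $d$ is $\phi$ followed by the projection $(V'')^{\otimes l}\to\bigotimes_i\operatorname{Sym}^{m_i}V''$. By (D), a pair of weak equivalences that commutes with the maps $\phi$ induces a quasi-isomorphism of total complexes.

Let $M=R[v_1,\dots,v_r]\otimes\Lambda(w)$ with $dw=v^{\mathbf m}$. Then $M\to O_I$ is a quasi-isomorphism of bounded complexes of free modules. So $\mathcal L(M)\to\mathcal L(O_I)$ is a quasi-isomorphism in each simplicial degree. Moreover $\mathcal L(M)=\operatorname{Kos}(V,V,\Delta)$, where $\Delta(y)=y^{\otimes l}$.

By Eilenberg–Zilber, $\Delta$ is dual to the $l$-fold cup product. Let $V_i,\Delta_i$ belong to $X_i$. The complexes $NV_i$ are bounded and finitely generated free. So dualizing the hypothesis and applying Dold–Kan gives a weak equivalence $f\colon V_1\to V_2$ and a simplicial homotopy $h$ from $f^{\otimes l}\Delta_1$ to $\Delta_2f$. We obtain quasi-isomorphisms
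$$\begin{aligned}\operatorname{Kos}(V_1,V_1,\Delta_1)&\to\operatorname{Kos}(V_1,V_2,f^{\otimes l}\Delta_1)\to\operatorname{Kos}(V_1\otimes R[\Delta^1],V_2,h)\\&\leftarrow\operatorname{Kos}(V_1,V_2,\Delta_2f)\to\operatorname{Kos}(V_2,V_2,\Delta_2).\end{aligned}$$
They preserve weights. By Lemma 5.1, the reduced chain complexes of the two spaces $Z^I_{\mathbf n}(X_i)^+$ are quasi-isomorphic. These complexes are bounded and free, so their duals are quasi-isomorphic too.

Finally, suppose that $H_c^*(X;R)$ is projective. Then maps out of $A$ and $A\otimes A$ in the derived category correspond bijectively to maps on cohomology. So an isomorphism of cohomology algebras gives the required isomorphism. ∎

## 6. Proof of Theorem B

Now $R=k$ is a field. We resolve $O_I$ by a free algebra $M$. We then show that the Golod condition allows us to remove the differential $d$ from $\mathcal L(M)$. The key step pairs cycles in the bar construction of $M$ with cycles in the cobar construction of $Y$.

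### 6.1 Bar cycles

There is a weight-preserving quasi-isomorphism $M=(S(W),d)\to O_I$ such that $W$ is finite-dimensional in each weight and $dW\subset(M^+)^2$.

To construct it, use induction on total weight. Let $M'$ be the algebra on the generators of total weight less than $|\mathbf a|$. In weight $\mathbf a$, adjoin one generator for each element of a basis of the homology of the cone of $M'_{\mathbf a}\to(O_I)_{\mathbf a}$. A representing cycle specifies the differential of that generator and its image in $O_I$. The differential lies in $M'_{\mathbf a}$, and so is decomposable.

Let $\mu=\sum_{i=1}^{m}(-1)^{i-1}\mu_i\colon(M^+)^{\otimes(m+1)}\to(M^+)^{\otimes m}$, where $\mu_i$ multiplies factors $i$ and $i+1$.

The next lemma is a form of the minimality of acyclic closures, due to Gulliksen, Schoeller and Avramov; see [Av, §§6.3, 7.2]. We include a proof.

**Lemma 6.1.** *We have $\dim W_{j,\mathbf a}=\varepsilon_{j,\mathbf a}$. For each $w\in W_{j,\mathbf a}$ there are elements $\beta_m\in(M^+)^{\otimes m}$, for $m\geq 1$, of degree $j-m+1$ and weight $\mathbf a$, such that*
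$$\beta_1\equiv w\pmod{(M^+)^2},\qquad d\beta_m=\mu\beta_{m+1}.$$

*Proof.* Choose a homogeneous basis $w_1,w_2,\dots$ of $W$ in order of nondecreasing total weight, and put $M_i=S(w_1,\dots,w_i)$. Let $u_i$ have the weight of $w_i$ and degree one higher. Write $\Gamma$ for the algebra that is exterior on odd generators and has divided powers on even generators.

We construct dg algebras $C_i=M_i\otimes\Gamma(u_1,\dots,u_i)$ with $H(C_i)=k$ and
$$du_i^{(e)}=(w_i-c_i)\,u_i^{(e-1)},\qquad c_i\in M_{i-1}^+C_{i-1}.$$
In particular $dC_i\subset M_i^+C_i$.

Suppose that $C_{i-1}$ is given. The element $dw_i$ is a cycle of nonzero weight in $C_{i-1}$. So $dw_i=dc_i$ for some homogeneous $c_i\in C_{i-1}$. Write $c_i=\gamma+c'$, with $\gamma\in\Gamma(u_1,\dots,u_{i-1})$ and $c'\in M_{i-1}^+C_{i-1}$. Both $dw_i$ and $dc'$ lie in $(M_{i-1}^+)^2C_{i-1}$, and hence so does $d\gamma$.

Suppose that $\gamma\ne0$. Let $u_l$ be the last variable occurring in it, and write $\gamma=\sum_eu_l^{(e)}\gamma_e$ with $\gamma_e\in\Gamma(u_1,\dots,u_{l-1})$. Modulo $(M_{i-1}^+)^2C_{i-1}$, the coefficient of $w_l$ in $d\gamma$ is $\sum_{e\ge1}u_l^{(e-1)}\gamma_e$. This is nonzero, a contradiction. So $\gamma=0$, as required.

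Now $w'=w_i-c_i$ is a cycle, and
$$C_i=C_{i-1}\otimes\big(S(w')\otimes\Gamma(u_i)\big).$$
The second factor has homology $k$, for either parity of $w'$. This completes the construction.

The union $C$ of the $C_i$ is a semifree resolution of $k$ over $M$, with $dC\subset M^+C$. Therefore
$$\operatorname{Tor}^{O_I}(k,k)\cong\operatorname{Tor}^M(k,k)\cong\Gamma(u_1,u_2,\dots).$$
Comparison with (2) gives the first claim.

For the second claim, consider the map
$$\operatorname{Tor}^M_{j+1}(k,k)\to\operatorname{Tor}_j^M(M^+,k)\to H_j(M^+\otimes_Mk)=W_j,$$
where the first arrow is the connecting map. Computed with $C$, it sends $u_i$ to $w_i$ plus a combination of earlier generators. So it is surjective.

Computed with the bar resolution, it sends a cycle $\sum_m\beta_m$, with $\beta_m\in(M^+)^{\otimes m}$, to the class of $\pm\beta_1$. The cycle condition reads $d\beta_m=\pm\mu\beta_{m+1}$. Changing the signs of the $\beta_m$ removes these signs. ∎

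### 6.2 Cobar cycles

Assume that $X$ is $n$-Golod over $k$. Let
$$\delta=\sum_{i=1}^m(-1)^{i-1}\delta_i\colon V^{\otimes m}\to V^{\otimes(m+1)},$$
where $\delta_i$ repeats the $i$th simplex.

The total complex of $NV\to N(V^{\otimes2})\to\cdots\to N(V^{\otimes n})$ has linear dual $\operatorname{Bar}_nA$. So its projection to $NV$ is surjective on homology. After the same adjustment of signs, each $h\in\widetilde H_q(Y;k)$ therefore admits chains $\xi_m\in N_{q+m-1}(V^{\otimes m})$, for $1\le m\le n$, with
$$\partial\xi_1=0,\qquad[\xi_1]=h,\qquad\partial\xi_{m+1}=\delta\xi_m\quad(m<n).$$

### 6.3 The pairing

Discard the generators of $M$ of total weight greater than $n$. This changes nothing in total weights at most $n$.

Put $L=\mathcal L(M)$. By Künneth, $L\to\mathcal L(O_I)$ is a quasi-isomorphism in each simplicial degree, in total weights at most $n$. So for $|\mathbf n|\le n$, the total homology of the bicomplex $NL$ in weight $\mathbf n$ is dual to $H_c^*(Z^I_{\mathbf n}(X))$. If we forget $d$, then $L=S(V\otimes W)$.

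Define a pairing $V^{\otimes m}\otimes(M^+)^{\otimes m}\to L$ by
$$\langle y_1\otimes\dots\otimes y_m,\ a_1\otimes\dots\otimes a_m\rangle=(a_1)_{y_1}\cdots(a_m)_{y_m}.$$
It is simplicial in the first variable, and it satisfies
$$d\langle\xi,\beta\rangle=\langle\xi,d\beta\rangle,\qquad\langle\delta\xi,\beta\rangle=\langle\xi,\mu\beta\rangle.$$

Fix $h\in\widetilde H_q(Y)$ and $w\in W_{j,\mathbf a}$, and choose $\xi_m$ and $\beta_m$ as above. For $m>n$ we have $\beta_m=0$, because $|\mathbf a|\le n$. Put $x_m=\langle\xi_m,\beta_m\rangle$ for $m\le n$, and $x_m=0$ for $m>n$. Then $\partial x_1=0$, and for $m<n$,
$$dx_m=\langle\xi_m,\mu\beta_{m+1}\rangle=\langle\delta\xi_m,\beta_{m+1}\rangle=\partial x_{m+1}.\tag{7}$$
For $m\ge n$, both $dx_m$ and $\partial x_{m+1}$ vanish.

### 6.4 Removing the differential

Let $E_{h,w}$ be the bicomplex of weight $\mathbf a$ with the following basis. The first index of a bidegree is the simplicial one.

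- Elements $e_m$ in bidegree $(q+m-1,\ j-m+1)$, for $1\le m\le j+1$.
- Elements $f_m$ in bidegree $(q+m-1,\ j-m)$, for $1\le m\le j$.

Its only nonzero differentials are $de_m=f_m=\partial e_{m+1}$, for $1\le m\le j$. Its $\partial$-homology is spanned by $e_1$.

By (7), the rule $e_m\mapsto x_m$, $f_m\mapsto dx_m$ defines a map of bicomplexes $E_{h,w}\to NL$. Sending all basis elements other than $e_1$ to zero defines a map of bicomplexes $E_{h,w}\to k\,e_1$.

Sum over homogeneous bases of $\widetilde H_*(Y)$ and $W$, and apply Dold–Kan in the $\partial$-direction. This gives maps of simplicial chain complexes
$$\mathbb K\leftarrow\mathbb E\to L,\qquad\mathbb K=\bigoplus_{h,w}K(k,|h|)\otimes w.$$
Here $K(k,q)$ is the simplicial vector space whose normalized complex is $k$ in degree $q$, and $d=0$ on $\mathbb K$. Extending multiplicatively gives maps of simplicial dg algebras
$$S(\mathbb K)\leftarrow S(\mathbb E)\to L.\tag{8}$$

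*Both maps in (8) are weak equivalences of simplicial vector spaces in each degree and weight.* To check this we may forget $d$.

For the left map, the claim is (D).

For the right map, filter both sides by powers of the augmentation ideal. These filtrations are finite in each weight. The associated graded map is $S$ applied to the linear part $\mathbb E\to V\otimes W$. The elements $x_m$ for $m\ge2$, and all the elements $dx_m$, are decomposable. So the linear part sends $e_1$ to $\xi_1\otimes w$ and kills the other basis elements. It is therefore a weak equivalence, and (D) applies again.

The normalized bicomplexes lie in the first quadrant. Hence (8) induces isomorphisms on total homology.

### 6.5 Counting

We have $S(\mathbb K)=\bigotimes_{h,w}S(K(k,|h|)\otimes w)$, with $d=0$. By Eilenberg–Zilber, its Poincaré series is the product of the series of the factors. Consider the factor with $|h|=q$ and $w\in W_{j,\mathbf a}$.

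If $j$ is even, the factor is $\bigoplus_m\operatorname{Sym}^mK(k,q)$, with the $m$th summand in degree $jm$ and weight $m\mathbf a$. The simplicial vector space $\operatorname{Sym}^mK(k,q)$ is the reduced linearization of $(S^q)^{\wedge m}/\mathbb S_m$, whose realization is $(\operatorname{Sym}^m\mathbb R^q)^+$. So the factor contributes $s_q(t,t^jz^{\mathbf a})$.

If $j$ is odd, exterior powers replace symmetric powers. The décalage isomorphism [Il, I.4.3.2.1] states that
$$\pi_i\Lambda^mK(k,q)\cong\pi_{i+m}\operatorname{Sym}^mK(k,q+1).$$
So the factor contributes $s_{q+1}(t,t^{j-1}z^{\mathbf a})$.

By Lemma 6.1 there are $b_q\varepsilon_{j,\mathbf a}$ such factors. This proves (3).

### 6.6 The converse

Assume (3). Take $r=n$, $I=\{\mathbf a:|\mathbf a|\ge2\}$ and $\mathbf n=(1,\dots,1)$, so that $Z^I_{\mathbf n}(X)=F_n(X)$.

For every $q$ we have $s_q(1,z)=1+z+O(z^2)$. So at $t=1$, the coefficient of $z_1\cdots z_n$ on the right of (3) depends only on $b=\sum b_q$. We may therefore evaluate it on a disjoint union of $b$ lines, which is Golod. By the implication already proved and Theorem A, it equals $b(b+1)\cdots(b+n-1)$. Thus $X$ satisfies condition (d) of Theorem A, and is $n$-Golod. ∎

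**Corollary 6.2.** *If $X$ has finite type and the cup product on $H_c^*(X;k)$ vanishes, then*
$$\sum_nP(B_n(X))\,z^n=\prod_q\big(s_q(t,z)\,s_{q+1}(t,z^2)\big)^{b_q}.$$

*Proof.* The hypothesis forces $b_0=0$. By Theorem C we may replace $X$ by the disjoint union of $b_q$ copies of $\mathbb R^q$ for each $q\geq1$, which is Golod. For $O_I=k[v]/(v^2)$, the series (2) is
$$\frac1{1-tz}=\frac{1+tz}{1-t^2z^2}.$$
So the only nonzero deviations are $\varepsilon_{0,1}=\varepsilon_{1,2}=1$. Now apply Theorem B. ∎
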